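\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\octa}{\mathbb{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\strata}[1]{\Sigma_{[#1]}}
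\newcommand{\cstrata}[1]{\overline{\Sigma}_{[#1]}}

\begin{document}

\title[An elementary approach to symmetry class detection]{An elementary approach to invariant-based\\ symmetry class detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74B05, 15A72}
\keywords{Anisotropy, Symmetry classes, Invariant theory}

\begin{abstract}
Auffray, Kolev and Petitot characterized the cubic, transversely isotropic, trigonal, tetragonal and orthotropic classes of fourth-order harmonic tensors by polynomial relations between nine invariants, and obtained rational normal forms. Their proof combines an integrity basis with Groebner basis computations. We give a proof which uses neither and can be checked by hand. It works in an eigenframe of the quadratic covariant, where the relations force the unwanted components to vanish. The trigonal and tetragonal classes are handled by a single calculation, and the orthotropic syzygies are obtained from the tetragonal ones.
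\end{abstract}

\maketitle

\begin{scriptsize}
\setcounter{tocdepth}{2}
\tableofcontents
\end{scriptsize}

\section*{Introduction}

\subsection*{Physical motivation}

An elasticity tensor is usually measured in a frame unrelated to the symmetries of the material. One would like to read its symmetry class, one of the eight listed in \cite{FV96}, from quantities that do not depend on the frame. The hard part of this question concerns the highest component of the tensor, which lies in the nine-dimensional space $\HH^4$ of totally symmetric traceless tensors of order four.

Auffray, Kolev and Petitot \cite{AKP11} answered it on $\HH^4$ for five classes, in terms of nine invariants $J_2,\dots,J_{10}$. Their argument has two ingredients. The first is that these invariants generate the invariant algebra, and hence separate the orbits. This is a theorem of Boehler, Kirillov and Onat \cite{BKO94}, which rests on Shioda's study of binary octics \cite{Shi67}. The second is the elimination, by Groebner bases, of the parameters of each normal form.

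Later work has taken other directions. Olive, Kolev, Desmorat and Desmorat \cite{OKDD18} characterize all the classes by covariants, and compute the $70$ generators of the covariant algebra of $\HH^4$. Minimal separating sets for single classes are deduced from the integrity basis in \cite{DADOK21}. Azzi, Desmorat, Grivaux and Kolev \cite{ADGK23} prove algebraicity of the closed strata and rationality of the normal forms for every compact group, without explicit equations. Lercier and Ritzenthaler \cite{LR11} treat the analogous problem for binary octics. Our aim is to prove the explicit results of \cite{AKP11} directly.

\subsection*{The proof in a nutshell}

The invariants $J_2,J_4,J_6$ give the spectrum of the quadratic covariant $d_{ij}=D_{iklm}D_{jklm}$ of a tensor $D$. We diagonalize $d$. If its eigenvalues are distinct, $J_5,J_7,J_9$ give the orthotropic part of $D$, and $J_2=\norm{D}^2$ tells whether anything is left. If $d$ has a double eigenvalue, the invariants give weighted sums of the squared Fourier coefficients of $D$ around its axis, and these play the same role. This replaces the integrity basis.

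The elimination is replaced by two observations. The trigonal and tetragonal normal forms both satisfy a pair of equations
\[
\varepsilon^2=\kappa(x+2\beta\alpha),\qquad \tau=\varepsilon(x-\beta\alpha),
\]
from which their relations can be read off. On orthotropic tensors, the tetragonal relations become multiples of a single discriminant, and the orthotropic syzygies are identities of low degree between the quotients.

Several tools are borrowed. The covariant $d$ comes from \cite{BKO94}, and its use for detecting symmetry is developed in \cite{OKDD18}. In particular, the criterion ``$D$ is at least cubic if and only if $d$ is scalar'' is found in \cite{OKDD18}; we reprove it. Our coordinates are the classical ones that identify harmonic tensors with binary forms \cite{Bac70}. Lemma~\ref{lem:table} uses the idea of a Hironaka decomposition \cite{Stu93}, and the integrality and birationality checked there are instances of a general theorem of \cite{ADGK23}. None of these works is used in the proofs.

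\subsection*{Organization of the paper}

Section~\ref{sec:cov} collects the formulas for $d$. Section~\ref{sec:strat} treats the five classes and ends with the separation theorem. Appendix~\ref{app:dict} converts our relations into those printed in \cite{AKP11}, and Appendix~\ref{app:table} lists the products needed in the longest verification.

\subsection*{Main results}

We prove the following statements of \cite[Section 4]{AKP11}, numbered as in the arXiv version.
\begin{itemize}
\item The characterizations of the five closed strata and of the five classes, together with their normal forms (Propositions 4.3, 4.5, 4.7, 4.9 and 4.11 there). They are Propositions~\ref{prop:cubic}, \ref{prop:ti}, \ref{prop:axial} and \ref{prop:ortho} below.
\item The separation of the orbits inside each class by $J_2,\dots,J_5$, or by $J_2,\dots,J_7$ in the orthotropic case (Theorem 4.14 there). This is Theorem~\ref{thm:sep}.
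\end{itemize}
Our systems of equations are invertible triangular combinations of the original ones. We also show that all the inequalities of \cite{AKP11} but one may be dropped. One of these redundant inequalities is misprinted there (Remark~\ref{rem:N2}).

\subsection*{Notations}

We fix a direct orthonormal frame $(e_1,e_2,e_3)$ and write $n=e_3$. A tensor $D\in\HH^4$ is seen either as a multilinear form or as a symmetric operator on symmetric matrices, with $\sprod{a}{b}=\tr(ab)$. It annihilates the identity $I$. We write $\dev$ for the traceless part of a matrix.

The group $\DD_p$ (resp.\ $\OO(2)$) is generated by the half-turn about $e_1$ and the rotation of angle $2\pi/p$ (resp.\ all rotations) about $n$. The rotation group of the cube is $\octa$. The class $\strata{H}$ consists of the tensors whose symmetry group in $\SO(3)$ is conjugate to $H$. The closed stratum $\cstrata{H}$ consists of those fixed by a conjugate of $H$.

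\section{The quadratic covariant}\label{sec:cov}

\subsection{Invariants}

The matrix $d_{ij}=D_{iklm}D_{jklm}$ is positive semi-definite. The nine invariants are
\begin{align*}
J_2&=\tr d, & J_3&=\tr D^3, & J_4&=\tr d^2,\\
J_5&=\sprod{d}{Dd}, & J_6&=\tr d^3, & J_7&=\sprod{d^2}{Dd},\\
J_8&=\sprod{Dd^2}{Dd}, & J_9&=\sprod{d^2}{Dd^2}, & J_{10}&=\norm{Dd^2}^2 .
\end{align*}
It is convenient to write $d=xI+a$ with $\tr a=0$, and to put
\[
T=J_3,\quad P=\tfrac16\tr a^2,\quad Q=\tfrac16\sprod{a}{Da},\quad U=\tfrac16\tr a^3,\quad V=\tfrac16\sprod{a^2}{Da}.
\]
This is an invertible polynomial change of the first six invariants:
\begin{equation}\label{eq:change}
\begin{gathered}
J_2=3x,\qquad J_3=T,\qquad J_4=3x^2+6P,\qquad J_5=6Q,\\
J_6=3x^3+18xP+6U,\qquad J_7=12xQ+6V .
\end{gathered}
\end{equation}

\subsection{Axial coordinates}

Let $f=e_1+ie_2$ and $f'=-\bar f$, so that $I=n\otimes n-\frac12(f\otimes f'+f'\otimes f)$. A symmetric traceless tensor $A$ of order $k$ satisfies $A(f,f',\dots)=A(n,n,\dots)$. Hence its value on $k$ vectors taken among $f,n,f'$ depends only on the number $m$ of $f$'s minus the number of $f'$'s. Call this value $A_m$. Expanding $(1-\frac12X-\frac12X^{-1})^k$, we find that the full contraction of two such tensors is
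\begin{equation}\label{eq:contract}
2^{-k}\sum_{\abs{m}\le k}(-1)^m\binom{2k}{k+m}A_mB_{-m}.
\end{equation}

For $D\in\HH^4$ we write $z_m=D_m$ and $q_m=\abs{z_m}^2$. Then $z_{-m}=(-1)^m\bar z_m$, and $z_0\in\RR$, $z_1,\dots,z_4\in\CC$ are coordinates on $\HH^4$. Turning the frame about $n$ multiplies $z_m$ by $e^{im\theta}$. The half-turn about $e_1$ changes $z_m$ into $(-1)^m\bar z_m$.

The third-order tensors $D(n,\cdot)$ and $D(f,\cdot)$ have components $z_m$ and $z_{m+1}$. Formula \eqref{eq:contract} therefore gives
\begin{align}
24x=8\norm{D}^2&=35q_0+56q_1+28q_2+8q_3+q_4,\label{eq:norm}\\
4\,d(n,n)&=10q_0+15q_1+6q_2+q_3,\label{eq:dnn}\\
2\,\norm{D(n,n,\cdot)}^2&=3q_0+4q_1+q_2,\label{eq:Dnn}\\
8\,d(f,n)&=5z_0z_1+9z_2\bar z_1+5z_3\bar z_2+z_4\bar z_3,\label{eq:E1}\\
4\,d(f,f)&=10z_1^2-15z_0z_2-6z_3\bar z_1-z_4\bar z_2.\label{eq:E2}
\end{align}
In the same way, $64T=\sum\gamma_i\gamma_j\gamma_k\,z_{i-j}z_{j-k}z_{k-i}$, where $(\gamma_{-2},\dots,\gamma_2)=(1,-4,6,-4,1)$. Thus
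\begin{equation}\label{eq:T}
32T=3z_0(15q_0-12q_3+q_4)\qquad\text{if } z_1=z_2=0 .
\end{equation}

\subsection{The case of a double eigenvalue}

Let $N=\diag(-1,-1,2)$. We have $a=\alpha N$ for some real $\alpha$ exactly when \eqref{eq:E1} and \eqref{eq:E2} vanish. The characteristic polynomial of $a$ is $X^3-3PX-2U$. So $a$ can be rotated to $\alpha N$ if and only if $P=\alpha^2$ and $U=\alpha^3$.

\begin{lem}\label{lem:axis}
Suppose that $a=\alpha N$, and put $\varepsilon=\frac32z_0$. Then
\begin{gather}
Q=\varepsilon\alpha^2,\qquad V=\varepsilon\alpha^3,\qquad J_9=6\varepsilon\alpha^2(2x+\alpha)^2,\qquad J_{10}=(2x+\alpha)J_8,\label{eq:QV}\\
J_8=\alpha^2(2x+\alpha)\bigl(6\varepsilon^2+\tfrac92(4q_1+q_2)\bigr),\label{eq:J8}\\
x+2\alpha-\tfrac{10}9\varepsilon^2=\tfrac14(15q_1+6q_2+q_3),\label{eq:gap4}\\
x+8\alpha-\tfrac52\varepsilon^2=\tfrac18(64q_1+20q_2-q_4),\label{eq:gap3}\\
48\alpha=25q_0+34q_1+8q_2-2q_3-q_4.\label{eq:alpha}
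\end{gather}
Moreover $2x+\alpha>0$ unless $D=0$.
\end{lem}

\begin{proof}
Since $\dev N^2=N$, we have $\dev d^2=(2x+\alpha)\alpha N$. Also $DN=3D(n,n,\cdot)$, so $\sprod{N}{DN}=6\varepsilon$ and $\norm{DN}^2$ is given by \eqref{eq:Dnn}. This proves \eqref{eq:QV} and \eqref{eq:J8}. The next three formulas are linear combinations of \eqref{eq:norm} and \eqref{eq:dnn}, because $d(n,n)=x+2\alpha$. Finally, $2x+\alpha=d_{11}+d_{33}$ and $d_{11}=d_{22}$.
\end{proof}

\section{The isotropic stratification of $\HH^4$}\label{sec:strat}

\subsection{Cubic symmetry ($[\octa]$)}

The $\octa$-invariant quartics are spanned by $\sum v_i^4$ and $\norm{v}^4$. The harmonic ones are
\begin{equation}\label{eq:nf-cubic}
D(v,v,v,v)=4\delta\bigl(5(v_1^4+v_2^4+v_3^4)-3\norm{v}^4\bigr),\qquad \delta\in\RR .
\end{equation}
Here $z_0=8\delta$, $z_4=40\delta$ and $z_1=z_2=z_3=0$. Hence $a=0$, $J_2=480\delta^2$ and $J_3=1920\delta^3$.

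\begin{prop}\label{prop:cubic}
A tensor $D\in\HH^4$ lies in $\cstrata{\octa}$ if and only if
\[
3J_4=J_2^2,\quad 30J_3^2=J_2^3,\quad 9J_6=J_2^3,\quad J_5=J_7=J_8=J_9=J_{10}=0,
\]
and the first relation alone is sufficient. It lies in $\strata{\octa}$ if and only if, in addition, $J_2\ne0$. Its normal form is then \eqref{eq:nf-cubic} with $4\delta=J_3/J_2$.
\end{prop}

\begin{proof}
The relations hold for \eqref{eq:nf-cubic}. Conversely, the first one says that $a=0$. Let $D\neq0$, and choose the frame so that $n$ maximizes $\abs{D(v,v,v,v)}$ on the unit sphere. Then $z_0\ne0$ and $z_1=0$. Turn the frame about $n$ to make $z_2$ real. By \eqref{eq:E2}, $z_2(15z_0+z_4)=0$. If $z_4=-15z_0$, then
\[
D_{1111}+D_{2222}=\tfrac14(3z_0+\re z_4)=-3z_0,
\]
which contradicts maximality. So $z_2=0$, and \eqref{eq:E1} and \eqref{eq:alpha} become
\[
z_4\bar z_3=0,\qquad 25q_0=2q_3+q_4 .
\]
Up to a rotation about $n$, the tensor is thus determined by $z_0$ and by which of $z_3,z_4$ vanishes. A non-zero tensor \eqref{eq:nf-cubic}, seen along a fourfold or a threefold axis, satisfies the same equations and realizes each of the two cases. Hence $D$ is a rotated multiple of it.

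For $\delta\ne0$, the absolute value of \eqref{eq:nf-cubic} on the sphere is maximal exactly on the coordinate axes. So the symmetry group is $\octa$.
\end{proof}

\subsection{Transversely isotropic symmetry ($[\OO(2)]$)}

The $\OO(2)$-invariant tensors are given by
\begin{equation}\label{eq:nf-ti}
z_0=8\delta,\qquad z_1=z_2=z_3=z_4=0 .
\end{equation}
For them $x=\frac{280}3\delta^2$, $\alpha=\frac{100}3\delta^2$ and $\varepsilon=12\delta$. By \eqref{eq:change}, \eqref{eq:T} and Lemma~\ref{lem:axis},
\begin{equation}\label{eq:val-ti}
\begin{gathered}
J_2=280\delta^2,\quad J_3=720\delta^3,\quad J_4=32800\delta^4,\quad J_5=80000\delta^5,\quad J_6=4528000\delta^6,\\
J_7=220\delta^2J_5,\quad J_8=12\delta J_7,\quad J_9=220\delta^2J_7,\quad J_{10}=12\delta J_9 .
\end{gathered}
\end{equation}

\begin{prop}\label{prop:ti}
A tensor $D\in\HH^4$ lies in $\cstrata{\OO(2)}$ if and only if
\begin{align*}
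3430J_3^2&=81J_2^3, & 98J_4&=41J_2^2, & 63J_5&=25J_2J_3,\\
1372J_6&=283J_2^3, & 882J_7&=275J_2^2J_3, & 4802J_8&=165J_2^4,\\
12348J_9&=3025J_2^3J_3, & 67228J_{10}&=1815J_2^5 .
\end{align*}
It lies in $\strata{\OO(2)}$ if and only if, in addition, $J_2\ne0$. Its normal form is then \eqref{eq:nf-ti} with $\delta=7J_3/(18J_2)$.
\end{prop}

\begin{proof}
The values \eqref{eq:val-ti} satisfy the relations. Conversely, let $D\ne0$ satisfy them and put $\delta=7J_3/(18J_2)$. The first relation gives the values of $J_2,J_3$ in \eqref{eq:val-ti}, and the others give the remaining values. Hence we may rotate $a$ to $\frac{100}3\delta^2N$, and the value of $Q$ gives $z_0=8\delta$. Now $J_2=280\delta^2$ and \eqref{eq:norm} force $q_1=\dots=q_4=0$. Since $\alpha\ne0$, every symmetry preserves the axis $\RR n$, so the symmetry group is $\OO(2)$.
\end{proof}

\subsection{Trigonal and tetragonal symmetries ($[\DD_3]$, $[\DD_4]$)}

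For $p=3,4$, the $\DD_p$-invariant tensors have only two non-zero coordinates:
\begin{equation}\label{eq:nf-axial}
z_0=8\delta,\qquad z_3=-4i\sigma\ \ (p=3),\qquad z_4=-8\sigma\ \ (p=4),\qquad \delta,\sigma\in\RR .
\end{equation}
These are the normal forms of \cite{AKP11}. The rotation of angle $\pi/p$ about $n$ changes the sign of $\sigma$. Set
\[
(\beta,\kappa,\tau)=\bigl(4,\tfrac25,-\tfrac23T\bigr)\ \text{ if }p=3,\qquad
(\beta,\kappa,\tau)=\bigl(1,\tfrac9{10},T\bigr)\ \text{ if }p=4 .
\]
For \eqref{eq:nf-axial} we have $a=\alpha N$, and
\begin{equation}\label{eq:pair}
\varepsilon^2=\kappa(x+2\beta\alpha),\qquad \tau=\varepsilon(x-\beta\alpha).
\end{equation}
The first equation is \eqref{eq:gap3} or \eqref{eq:gap4}. The second is \eqref{eq:T}, because by \eqref{eq:norm} and \eqref{eq:alpha} the factor $15q_0-12q_3+q_4$ equals $-24(x-4\alpha)$ for $p=3$ and $16(x-\alpha)$ for $p=4$.

Recall that $(P,U,Q,V)=(\alpha^2,\alpha^3,\varepsilon\alpha^2,\varepsilon\alpha^3)$. Expanding $\tau^2$, $\tau P$, $\tau Q$, $\tau U$, $Q^2$ and $J_8,J_9,J_{10}$ by means of \eqref{eq:pair} and Lemma~\ref{lem:axis}, we see that the following invariants vanish on \eqref{eq:nf-axial}:
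\begin{equation}\label{eq:k}
\begin{aligned}
k_6&=x^3-3\beta^2xP+2\beta^3U-\tau^2/\kappa,\\
k_7&=\beta V-xQ+\tau P,\\
k_8&=x^2P+\beta xU-2\beta^2P^2-\tau Q/\kappa,\\
k_9&=\tau U-xV+\beta PQ,\\
k_{10}&=xP^2+2\beta PU-Q^2/\kappa,\\
h_8&=J_8-6\kappa\bigl(2x^2P+(1+4\beta)xU+2\beta P^2\bigr),\\
h_9&=J_9-6\bigl(4x^2Q+4xV+PQ\bigr),\\
h_{10}&=J_{10}-6\kappa\bigl(4x^3P+(4+8\beta)x^2U+(1+8\beta)xP^2+2\beta PU\bigr).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:axial}
Let $p=3$ or $4$. A tensor $D\in\HH^4$ lies in $\cstrata{\DD_p}$ if and only if the eight invariants \eqref{eq:k} vanish. For $p=4$, the vanishing of $k_7,\dots,k_{10}$ is sufficient. On $\cstrata{\DD_p}$ one has $2J_2(J_2^2-3J_4)^2-35J_5^2\ge0$.

The tensor lies in $\strata{\DD_p}$ if and only if, in addition, $3J_4\ne J_2^2$ and
\[
98J_4-41J_2^2\ne0\quad(p=3),\qquad 5J_2^3-8J_2J_4-70J_3^2\ne0\quad(p=4).
\]
Its normal form is then \eqref{eq:nf-axial}, where $\delta=-\frac14J_5/(J_2^2-3J_4)$ and $\sigma$ is the positive root of $J_2=280\delta^2+16\sigma^2$ for $p=3$, of $J_2=280\delta^2+8\sigma^2$ for $p=4$.
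\end{prop}

\begin{proof}
Necessity has just been shown. Conversely, assume that $k_7=\dots=k_{10}=0$. If $P=0$, then $D\in\cstrata{\octa}\subset\cstrata{\DD_p}$ by Proposition~\ref{prop:cubic}. Otherwise $x>0$, and we define $\alpha=U/P$, $\varepsilon=Q/P$ and $y=\beta\alpha$. The vanishing of $k_{10}$, $k_8$ and $xk_7+\beta k_9$ reads
\[
\varepsilon^2=\kappa(x+2y),\qquad \tau\varepsilon=\kappa(x^2+xy-2\beta^2P),\qquad \tau(x+y)=\varepsilon(x^2-\beta^2P).
\]
Multiplying the third equation by $\varepsilon$ and inserting the first two gives $x(y^2-\beta^2P)=0$. Thus $P=\alpha^2$ and $U=\alpha^3$, and we may assume that $a=\alpha N$. By \eqref{eq:QV}, $\varepsilon=\frac32z_0$.

For $p=4$, the left side of \eqref{eq:gap4} is zero, so $z_1=z_2=z_3=0$. For $p=3$, the relation $h_8=0$ reads $J_8=6\varepsilon^2\alpha^2(2x+\alpha)$, so $z_1=z_2=0$ by \eqref{eq:J8}. The left side of \eqref{eq:gap3} is zero, so $z_4=0$ too. In both cases a rotation about $n$ brings $D$ to the form \eqref{eq:nf-axial}.

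Now let $D$ have this form. The formulas for $\delta$ and $\sigma$ follow from $Q=12\delta P$, $J_2^2-3J_4=-18P$ and \eqref{eq:norm}. The left side of the inequality is $648P^2(J_2-280\delta^2)\ge0$.

If $\alpha=0$, then $D$ is at least cubic. If $\alpha\ne0$, every symmetry preserves $\RR n$, so the symmetry group is $\DD_p$ when $\sigma\ne0$ and $\OO(2)$ when $\sigma=0$. Finally,
\[
98J_4-41J_2^2=-3(5x+14\alpha)(5x-14\alpha),
\]
and for $p=4$ the relation $k_6=0$ gives $5J_2^3-8J_2J_4-70J_3^2=9\alpha^2(5x-14\alpha)$. By \eqref{eq:norm} and \eqref{eq:alpha}, $5x-14\alpha=\frac94q_3+\frac12q_4$, and for $p=3$ we have $48(5x+14\alpha)=700q_0+52q_3$. So the stated conditions mean that $\alpha\ne0$ and $\sigma\ne0$.
\end{proof}

\subsection{Orthotropic symmetry ($[\DD_2]$)}

The $\DD_2$-invariant tensors are the tensors $D_\lambda$, $\lambda\in\RR^3$, whose non-zero components are, up to the order of the indices,
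\begin{equation}\label{eq:nf-ortho}
D_{2233}=\lambda_1,\quad D_{1133}=\lambda_2,\quad D_{1122}=\lambda_3,\quad D_{iiii}=\lambda_i-\sigma_1 .
\end{equation}
Here $\sigma_1,\sigma_2,\sigma_3$ are the elementary symmetric functions of $\lambda$. Any permutation of the $\lambda_i$ is induced by a rotation. We have $z_1=z_3=0$ and $z_2=\lambda_2-\lambda_1$, so $D_\lambda\in\cstrata{\DD_4}$ when two of the $\lambda_i$ coincide. The matrix $d$ is diagonal, with
\begin{equation}\label{eq:d-ortho}
d_{ii}=(\sigma_1-\lambda_i)^2+3\sum_{j\ne i}\lambda_j^2,\qquad
d_{11}-d_{22}=2(\lambda_2-\lambda_1)(2\sigma_1-\lambda_3).
\end{equation}

\begin{lem}\label{lem:rigid}
Let $\lambda_1,\lambda_2,\lambda_3$ be distinct. Then the symmetry group of $D_\lambda$ is $\DD_2$, and any $D\in\HH^4$ with the same nine invariants as $D_\lambda$ lies in its orbit.
\end{lem}

\begin{proof}
The covariants $d$ of the two tensors have the same spectrum. After rotating $D$, we may assume that they are equal.

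\emph{Case 1: the eigenvalues of $d$ are distinct.} A symmetry of $D_\lambda$ preserves the three axes, so it lies in $\DD_2$. The matrices $I,d,d^2$ span the diagonal matrices, and $DI=0$. Hence $J_5,J_7,J_9$ determine all the components $D_{iijj}$. Thus $D$ agrees with $D_\lambda$ in all the components \eqref{eq:nf-ortho}. Since the two tensors have the same norm, they are equal.

\emph{Case 2: $d$ has a multiple eigenvalue.} We may assume that $a=\alpha N$. Here $\alpha\ne0$, for otherwise \eqref{eq:d-ortho} would give $\lambda_3=2\sigma_1=\lambda_2$. A symmetry of $D_\lambda$ preserves $\RR n$ and the coordinate $b=\lambda_2-\lambda_1\neq0$, so it lies in $\DD_2$.

By \eqref{eq:QV}, the two tensors have the same $z_0$. Put $c=15z_0$. By \eqref{eq:E2}, the coordinates of $D_\lambda$ are $(z_0,0,b,0,-c)$, and \eqref{eq:alpha} gives $6\alpha=b^2-c^2/9$. Let $z_m$ now denote the coordinates of $D$. Comparing \eqref{eq:J8}, \eqref{eq:gap4} and \eqref{eq:alpha} for the two tensors, we get
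\[
q_2=b^2-4q_1,\qquad q_3=9q_1,\qquad q_4=c^2-16q_1 .
\]
If $z_1=0$, then $z_3=0$, and a rotation about $n$ makes $z_2=b$. Then $z_4=-c$ by \eqref{eq:E2}, so $D=D_\lambda$.

It remains to exclude $z_1\neq0$. Rescale both tensors and rotate $D$ about $n$ so that $z_1=1$. Write $z_3=3\eta^2$ with $\eta=e^{i\phi}$, and $z_2=\zeta\eta$, $z_4=y\eta^2$. Then $c^2-\abs{y}^2=16$, and the vanishing of \eqref{eq:E1} and \eqref{eq:E2} reads
\begin{equation}\label{eq:two}
9\zeta+15\bar\zeta=-\bigl(\tfrac13c+3y\bigr)\bar\eta,\qquad c\zeta+y\bar\zeta=10\bar\eta-18\eta .
\end{equation}
The second equation and its conjugate give
\[
8\zeta=c(5\bar\eta-9\eta)-y(5\eta-9\bar\eta),
\]
while the first gives $8\im\zeta=-\frac49c\sin\phi+4\im(y\bar\eta)$. Equating the two values of $\im\zeta$, we find
\[
(61c+45\re y)\sin\phi=0 .
\]
As $\abs{y}<\abs{c}$, we have $\sin\phi=0$, and we may take $\eta=1$. Then $2\zeta=y-c$, and the real part of the first equation in \eqref{eq:two} gives $\re y=\frac79c$. Therefore $b^2=4+\abs{\zeta}^2=c^2/9$. This contradicts $\alpha\ne0$.
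\end{proof}

We next evaluate the invariants on $D_\lambda$. Let $\omega=e^{2i\pi/3}$, and write $[\xi]$ for the diagonal matrix with entries $2\re(\xi\omega^k)$, $k=1,2,3$. Then
\[
\sprod{[\xi]}{[\xi']}=6\re(\bar\xi\xi'),\qquad \dev([\xi][\xi'])=[\bar\xi\bar\xi'] .
\]
As in Cardano's method, put
\[
\diag\lambda=tI+[w],\qquad r=\abs{w}^2,\qquad u=w^3+\bar w^3,\qquad \Delta=4r^3-u^2 .
\]
The $\lambda_k-t$ are the roots of $X^3-3rX-u$, whose discriminant is $27\Delta$. The symmetric polynomials in $\lambda$ are the polynomials in $t,r,u$, which have weights $1,2,3$.

From \eqref{eq:nf-ortho} we get $D_\lambda[\xi]=3[\bar w\bar\xi-t\xi]$. So the eigenvalues of $D_\lambda$ are $0$, $-3t\pm3\abs{w}$ and, on off-diagonal matrices, the $2\lambda_k$. They give $x$ and $T$. By \eqref{eq:d-ortho}, $a=[\xi]$ with $\xi=-2(5tw+\bar w^2)$. Hence $P=\abs{\xi}^2$, $U=\re\xi^3$, $Q=-3tP+3\re(w\xi^2)$ and $V=-3tU+3P\re(\bar w\xi)$. Explicitly,
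\begin{equation}\label{eq:param}
\begin{aligned}
x&=10t^2+14r, & Q&=-300t^3r+90t^2u+108tr^2+6ru,\\
T&=-30t^3-18tr+24u, & U&=-4(125t^3u+150t^2r^2+15tru+u^2-2r^3),\\
P&=4(25t^2r+5tu+r^2), & V&=-3tU-3P(10tr+u).
\end{aligned}
\end{equation}

From now on, $k_6,\dots,k_{10}$ are the \emph{tetragonal} invariants \eqref{eq:k}. We normalize them as
\[
(\ell_0,\ell_1,\ell_2,\ell_3,\ell_4)=\Bigl(\frac{k_6}{648},\,-\frac{k_7}{432},\,\frac{k_8}{216},\,\frac{k_9}{96},\,\frac{k_{10}}{8}\Bigr).
\]
On $D_\lambda$, each $\ell_j$ is a symmetric polynomial in $\lambda$ that vanishes when $\lambda_1=\lambda_2$. It is therefore of the form $\Delta\theta_j$. The quotient $\theta_j$ has weight $j\le4$, so it is at most linear in $u$. Consequently $-u^2\theta_j$ is the sum of the terms of $\ell_j$ of degree at least two in $u$. Keeping only those terms, we obtain
\begin{equation}\label{eq:theta}
\begin{gathered}
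\ell_j=\Delta\theta_j,\qquad \theta_0=1,\qquad \theta_1=t,\qquad \theta_2=15t^2+r,\\
\theta_3=100t^3+6tr+u,\qquad \theta_4=3125t^4-150t^2r+9r^2+20tu .
\end{gathered}
\end{equation}
Consider the six polynomials in $x,T,P,Q,U,V$
\begin{equation}\label{eq:R}
\begin{aligned}
R_1&=(118P+2x^2)\ell_0-100T\ell_1-63x\ell_2+2\ell_4,\\
R_2&=(30Q+xT)\ell_0+18(10P-x^2)\ell_1-18T\ell_2-6x\ell_3,\\
R_3&=(864xP+27x^3+10T^2)\ell_0+180(15Q-4xT)\ell_1\\
&\qquad+162(7P-4x^2)\ell_2-240T\ell_3,\\
R_4&=(30U+3xP-120\ell_0)\ell_0+100Q\ell_1+18P\ell_2,\\
R_5&=(15V+2TP)\ell_0+9(5U+4xP)\ell_1-3P\ell_3,\\
R_6&=x\ell_0^2+200\ell_1^2-14\ell_0\ell_2 .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:table}
Six real numbers $x,T,P,Q,U,V$ satisfy $R_1=\dots=R_6=0$ if and only if they are given by \eqref{eq:param} for some $t,r,u\in\CC$.
\end{lem}

\begin{proof}
Insert \eqref{eq:param} and \eqref{eq:theta} into \eqref{eq:R} and divide by $\Delta$. For $R_1,\dots,R_4$, what remains is a polynomial of weight $4$, $5$, $6$ or $6$. It has at most seven coefficients, and they vanish (see Appendix~\ref{app:table}). The relations $R_5=0$ and $R_6=0$ reduce to
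\[
2T+36xt-3\theta_3=45(10tr+u),\qquad x+200t^2=14\theta_2 .
\]

For the converse, use \eqref{eq:param} to define the subrings $\Lambda=\RR[x,T,P]$ and $\mathcal S=\Lambda[Q,U,V]$ of $\mathcal R=\RR[t,r,u]=\RR[x,T][t]$. As a polynomial in $t$ over $\RR[x,T]$, $P$ has degree four and constant leading coefficient $-2700/49$. So $\Lambda$ is a polynomial ring and $\mathcal R$ is a free $\Lambda$-module of rank four.

View the $R_i$ as polynomials in $Q,U,V$ over $\Lambda$, and note that $\ell_0,\dots,\ell_3$ have degree one. The $R_i$ have degree two, and their quadratic parts are triangular in the monomials
\[
Q^2,\quad QU,\quad QV,\quad U^2,\quad UV,\quad V^2,
\]
with non-zero real numbers on the diagonal. Modulo the $R_i$, every polynomial is therefore a $\Lambda$-linear combination of $1,Q,U,V$. In particular these four elements span $\mathcal S$.

The fraction field of $\mathcal S$ contains $t=\ell_1/\ell_0$, so it is that of $\mathcal R$. Hence $\mathcal S$ has rank four over $\Lambda$, and $1,Q,U,V$ are linearly independent. It follows that the $R_i$ generate all the relations between the six polynomials \eqref{eq:param}.

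A solution of the $R_i$ thus defines a homomorphism $\mathcal S\to\RR$. A homomorphism from a ring to an algebraically closed field extends to any integral extension of that ring \cite[Chapter 5]{AM69}. Extend ours to $\mathcal R\to\CC$, and take the images of $t,r,u$.
\end{proof}

When $\ell_0\ne0$, formulas \eqref{eq:param} and \eqref{eq:theta} give $t=\ell_1/\ell_0$, and then $r$ and $u$ from $x$ and $T$. Since $\sigma_1=3t$, $\sigma_2=3t^2-3r$ and $\sigma_3=t^3-3tr+u$, this amounts to
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma_1=-\frac{9\,(3J_7-3J_2J_5+3J_3J_4-J_2^2J_3)}{2\,(6J_6-9J_2J_4-20J_3^2+3J_2^3)},\\
\sigma_2=\tfrac47\sigma_1^2-\tfrac1{14}J_2,\qquad
\sigma_3=\tfrac1{24}J_3+\tfrac17\sigma_1^3-\tfrac1{56}\sigma_1J_2 .
\end{gathered}
\end{equation}
The two polynomials in parentheses are $18k_7$ and $18k_6$. For $j=8,9,10$, write $J_j(D_\lambda)=F_j(\sigma_1,\sigma_2,\sigma_3)$. As in \cite{AKP11}, let $S_j$ be obtained from $J_j-F_j$ by substituting \eqref{eq:sigma} and clearing denominators.

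\begin{prop}\label{prop:ortho}
A tensor $D\in\HH^4$ lies in $\cstrata{\DD_2}$ if and only if
\[
R_1=\dots=R_6=0,\qquad S_8=S_9=S_{10}=0,\qquad 6J_6-9J_2J_4-20J_3^2+3J_2^3\ge0 .
\]
It lies in $\strata{\DD_2}$ if and only if, in addition, the inequality is strict. Its normal form is then $D_\lambda$, where the $\lambda_i$ are the roots of $X^3-\sigma_1X^2+\sigma_2X-\sigma_3$ and the $\sigma_i$ are given by \eqref{eq:sigma}.
\end{prop}

\begin{proof}
The inequality says that $\ell_0\ge0$. On $D_\lambda$ we have $\ell_0=\Delta\ge0$ and $R_i=0$. The $S_j$ vanish when $\Delta>0$, hence for all $\lambda$ by continuity.

Conversely, let $D$ satisfy the conditions, and take $t,r,u\in\CC$ as in Lemma~\ref{lem:table}. If $\ell_0=0$, then $\Delta=0$, so all the $\ell_j$ vanish by \eqref{eq:theta}. By Proposition~\ref{prop:axial}, $D\in\cstrata{\DD_4}$. So $D$ lies in $\cstrata{\DD_2}$ but not in $\strata{\DD_2}$.

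If $\ell_0>0$, then $t=\ell_1/\ell_0$ is real, and so are $r$ and $u$. As $\Delta>0$, they come from three distinct real numbers $\lambda_i$. The tensors $D$ and $D_\lambda$ have the same $J_2,\dots,J_7$, and the equations $S_j=0$ say that they have the same $J_8,J_9,J_{10}$. Lemma~\ref{lem:rigid} concludes the proof.
\end{proof}

\begin{rem}\label{rem:N2}
In \cite{AKP11} a second inequality $N_2\ge0$ is imposed, where $N_2$ is defined by
\[
2\sigma_1^2-6\sigma_2=\frac{N_2}{14\,(18k_6)^2}.
\]
On $D_\lambda$ the left side is $18r\ge0$. So this inequality holds on $\cstrata{\DD_2}$, and Proposition~\ref{prop:ortho} is true with or without it. The expansion of $N_2$ displayed in the arXiv version is misprinted: for $\lambda=(1,-1,0)$ it equals $-J_2(18k_6)^2<0$. The definition gives $N_2=6J_2(18k_6)^2-405(18k_7)^2$.
\end{rem}

\subsection{Separation of orbits}

\begin{thm}\label{thm:sep}
The invariants $J_2,\dots,J_5$ separate the orbits inside each of the isotropic, cubic, transversely isotropic, trigonal and tetragonal classes of $\HH^4$. The invariants $J_2,\dots,J_7$ separate the orbits inside the orthotropic class.
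\end{thm}

\begin{proof}
The isotropic class is $\{0\}$. In each of the other classes, the propositions above express $\delta$, or $(\delta,\sigma^2)$, or $(\sigma_1,\sigma_2,\sigma_3)$ as rational functions of the listed invariants, with denominators that do not vanish on the class. These parameters determine the normal form up to a rotation.
\end{proof}

\section{Conclusion}

The five characterizations of \cite{AKP11} follow from the formulas \eqref{eq:norm}--\eqref{eq:T} and \eqref{eq:param}. One does not need to know that $J_2,\dots,J_{10}$ generate the invariant algebra, nor that they separate arbitrary orbits. As in \cite{AKP11}, the monoclinic class is left aside; covariant criteria for it are given in \cite{OKDD18}.

\appendix

\section{Correspondence with the original relations}\label{app:dict}

The cubic and transversely isotropic relations were stated above in their original form. For the other classes, the correspondence is obtained by substituting \eqref{eq:change} in the relations of \cite{AKP11}. The eight trigonal and the eight tetragonal relations, taken in the printed order and written as left side minus right side, become
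\[
\begin{array}{c|l|l}
 & p=3 & p=4\\ \hline
1 & 9k_6 & 18k_6\\
2 & 54k_7 & 18k_7\\
3 & -864k_8+27xk_6 & -108k_8+54xk_6\\
4 & 240h_8+81xk_6-144k_8 & 5h_8+81xk_6-27k_8\\
5 & 5184k_9+27Tk_6+1296xk_7 & 108k_9-54Tk_6+108xk_7\\
6 & 1152h_9+9Tk_6+7344xk_7+1728k_9 & 6h_9-18Tk_6+180xk_7+36k_9\\
7 & -20736k_{10}+81(x^2+16P)k_6-2592xk_8 & -162k_{10}+162(x^2+P)k_6-324xk_8\\
8 & 8640h_{10}+81(81x^2+16P)k_6-23328xk_8 & 15h_{10}+81(9x^2+P)k_6-486xk_8
\end{array}
\]
With $\nu=648$, the left sides $E_a,\dots,E_f$ of the six orthotropic syzygies become
\begin{gather*}
E_a=-54\nu R_1,\qquad E_b=216\nu R_2,\qquad E_c=-36\nu R_3+45xE_a,\\
E_d=81\nu(27R_4-R_3),\qquad E_e=-1728\nu R_5+19xE_b,\\
E_f=4860\nu^2R_6-2025x^2E_a-35TE_b+90xE_c+3xE_d .
\end{gather*}
Each of these three transformations is triangular, with non-zero constants on the diagonal. So the original systems and ours generate the same ideals.

\section{Products used in Lemma~\ref{lem:table}}\label{app:table}

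The tables give the coefficients of the products that occur in $R_1/\Delta,\dots,R_4/\Delta$, computed from \eqref{eq:param} and \eqref{eq:theta}.
\[
\begin{array}{c|rrrr}
 & t^4 & t^2r & r^2 & tu\\ \hline
x^2 & 100 & 280 & 196 & 0\\
tT & -30 & -18 & 0 & 24\\
x\theta_2 & 150 & 220 & 14 & 0
\end{array}
\qquad
\begin{array}{c|rrrrr}
 & t^5 & t^3r & tr^2 & t^2u & ru\\ \hline
xT & -300 & -600 & -252 & 240 & 336\\
T\theta_2 & -450 & -300 & -18 & 360 & 24\\
x\theta_3 & 1000 & 1460 & 84 & 10 & 14
\end{array}
\]
\[
\begin{array}{c|rrrrrrr}
 & t^6 & t^4r & t^2r^2 & r^3 & t^3u & tru & u^2\\ \hline
xP & 0 & 1000 & 1440 & 56 & 200 & 280 & 0\\
x^3 & 1000 & 4200 & 5880 & 2744 & 0 & 0 & 0\\
T^2 & 900 & 1080 & 324 & 0 & -1440 & -864 & 576\\
P\theta_2 & 0 & 1500 & 160 & 4 & 300 & 20 & 0\\
x^2\theta_2 & 1500 & 4300 & 3220 & 196 & 0 & 0 & 0\\
T\theta_3 & -3000 & -1980 & -108 & 0 & 2370 & 126 & 24
\end{array}
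\]

\end{document}
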